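# A short proof of the weighted eigenvalue theorem for the $k$-Hessian operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Huang proved existence, regularity, uniqueness and a Rayleigh formula for the Dirichlet problem $S_k(D^2u)=(\lambda|x|^{2s}|u|)^k$ with $s>-\min(1,n/2k)$. We give a short proof of the whole theorem. The global estimates come from one linear maximum principle, applied along translations, rotations and dilations. Uniqueness and the Rayleigh formula come from one Picone inequality, proved by integration by parts.

## 1. Introduction

### The theorem

Let $n\ge2$ and $1\le k\le n$. For a symmetric matrix $A$, let $S_j(A)$ be the $j$-th elementary symmetric function $\sigma_j$ of its eigenvalues. Put
$$\Gamma=\{A:S_1(A),\dots,S_k(A)>0\},\qquad F=S_k^{1/k}\ \text{ on }\overline\Gamma .$$
A $C^2$ function $u$ is *admissible* if $D^2u\in\overline\Gamma$.

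Throughout, $\Omega\subset\mathbb R^n$ is a bounded $C^{3,1}$ domain containing $0$. It is *strictly $(k-1)$-convex*: its principal curvatures satisfy $\operatorname{diag}(\kappa_1,\dots,\kappa_{n-1},K)\in\Gamma$ for some $K>0$. In particular $\sigma_{k-1}(\kappa)>0$. We write $\Phi_0^k(\Omega)$ for the admissible functions in $C^2(\Omega)\cap C(\overline\Omega)$ that vanish on $\partial\Omega$. We fix
$$s>-s_0,\qquad s_0=\min(1,n/2k).$$

As in [HH], the equation is understood across the origin in the sense of Hessian measures [TW]. A continuous function is *$k$-convex* if it is a locally uniform limit of admissible functions. Such a function $u$ is subharmonic, and its mollifications are admissible. It has a Hessian measure $\mu_k[u]$, which equals $S_k(D^2u)\,dx$ wherever $u$ is $C^2$.

An *eigenpair* consists of a number $\lambda\ge0$ and a nonzero $k$-convex function $u\in C(\overline\Omega)$ such that
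$$\mu_k[u]=\big(\lambda|x|^{2s}|u|\big)^k\,dx\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
By the strong maximum principle, $u<0$ in $\Omega$. Section 6 treats viscosity and pointwise solutions.

**Theorem.** *There is an eigenpair $(\lambda_1,\varphi)$ with $\lambda_1>0$ and the following properties.*

**(a)** *For every $0<\alpha<\min\{1,2(s+s_0)\}$,*
$$\varphi\in C^\infty(\Omega\setminus\{0\})\cap C^{1,1}(\overline\Omega\setminus\{0\})\cap C^\alpha(\overline\Omega).$$
*The function $|x||D\varphi|+|x|^2|D^2\varphi|$ is bounded. If $s\ge0$, then $\varphi\in C^{1,1}(\overline\Omega)$.*

**(b)** *Every eigenpair has the form $(\lambda_1,c\varphi)$ with $c>0$.*

**(c)** *We have*
$$\lambda_1^k=\inf\Big\{\int_\Omega(-u)S_k(D^2u)\,dx:\ u\in\Phi_0^k(\Omega),\ \int_\Omega|x|^{2sk}|u|^{k+1}dx=1\Big\}.$$

### Previous results

For $s=0$ the theorem is due to Lions [Li] and Tso [T] when $k=n$, and to Wang [W1] for general $k$. The weighted theorem is Theorem 1.1 of He and Huang [HH]. Theirs is the only proof of the full statement that I know.

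For $k=n$, Lu and Zeriahi [LZ] and Le [Le2] prove existence, uniqueness and the Rayleigh formula for weak solutions, with much more general measures. They use envelopes and mixed Monge–Ampère measures. For general $k$, Verbitsky [V] gave elliptic proofs of Hessian Sobolev and Poincaré inequalities, and Le [Le1] applied a nonlinear integration by parts inequality to the unweighted problem.

### What is new

The contribution is the proof, which compares with [HH] as follows.

| Step | In [HH] | Here |
|---|---|---|
| Weighted derivative bounds | Bernstein and Pogorelov computations | Lemma 2, applied along rotations and dilations |
| Hölder bound | Potential theory for Hessian equations | Lemma 2, applied to a difference quotient |
| Approximate solutions | Sub- and supersolutions, blow-up, two limits | Schauder's fixed point theorem, one limit |
| Uniqueness | Wolff potentials or Monge–Ampère regularity for $k>n/2$; singular linear spectral theory for $k\le n/2$ | Lemma 1, for all $k$ |
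| Rayleigh formula | Parabolic Hessian flow and subcritical problems | Lemma 1 |

The proof also gives slightly more. The second derivative bound has the weight $|x|^2$, where [HH] has $|x|^{2\beta}$ with $\beta>1$. The Hölder exponents are explicit. Uniqueness holds among all continuous weak solutions.

Several ideas are borrowed.

- The regularized weight is from [HH], and the affine right-hand side in (6) is from [Li].
- Combining Alexandrov's maximum principle with a bound for $\int\Delta u$ is Wang's idea [W1]. It is used in [HH] for $s>0$.
- Step 4 of Section 4 is the boundary argument of [CNS].
- Differentiation along rotations and dilations is used in [GMYZ] for homogeneous complex Hessian equations on punctured domains.
- Picone's method is classical for the Laplacian and $p$-Laplacian [AH]. The complex Monge–Ampère analogue of inequality (4) appears in [LZ] as a consequence of their eigenvalue theory. Here we prove the inequality directly and argue in the opposite direction.

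## 2. Standard tools

From [GT] we use the classical maximum principles, Hopf's lemma, the Schauder and Evans–Krylov estimates, and Schauder's fixed point theorem. We also use the following four facts. No result of [HH] is used.

**(T1) Algebra** [G, R]. The set $\Gamma$ is an open convex cone containing the positive definite matrices, and $S_k=0$ on $\partial\Gamma$. Let $M$ be the symmetric $k$-linear form with $M(A,\dots,A)=S_k(A)$. Then
$$M(A_1,\dots,A_k)\ge F(A_1)\cdots F(A_k)\ge 0\qquad\text{for }A_i\in\overline\Gamma.$$
On $\Gamma$, the function $F$ is concave, the matrix $F^{ij}=\partial F/\partial A_{ij}$ is positive definite, and
$$F^{ij}(A)A_{ij}=F(A),\qquad F^{ij}(A)B_{ij}\ge F(B)\quad\text{for }B\in\overline\Gamma. \tag{2}$$
Also $\operatorname{tr}A\ge F(A)$, by Maclaurin's inequality. With $S_k'=(\partial S_k/\partial A_{ij})$, the rows of $S_k'(D^2u)$ are divergence free for every smooth $u$.

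Taking $B=(F^{ij})^{-1}$ in (2) gives $n\ge F(B)\ge(\det B)^{1/n}$. Hence
$$\det(F^{ij})\ge n^{-n}. \tag{3}$$

**(T2) The nondegenerate Dirichlet problem** ([CNS]; see [W2, §3, Theorem 3.4]). Let $\psi\in C^{1,1}(\overline\Omega)$ with $\min\psi>0$. Then $F(D^2u)=\psi$, $u|_{\partial\Omega}=0$, has a unique admissible solution. For some $\gamma\in(0,1)$, its $C^{3,\gamma}(\overline\Omega)$ norm is bounded in terms of $n$, $k$, $\Omega$, $\min\psi$ and $\|\psi\|_{C^{1,1}}$.

We write $\rho$ for the solution with $\psi=1$. Then $\rho<0$ in $\Omega$, and $D^2\rho$ ranges over a compact subset of $\Gamma$.

**(T3) Alexandrov's maximum principle** [GT, Theorem 9.1]. Let $U\subset\Omega$ be open, and let $(a^{ij})$ be positive definite with $\det(a^{ij})\ge n^{-n}$. If $z\in C^2(U)\cap C(\overline U)$ and $a^{ij}z_{ij}\ge-g$, then
$$\sup_Uz\le\sup_{\partial U}z_++C(n,\operatorname{diam}\Omega)\|g\|_{L^n(U)}.$$

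**(T4) Weak continuity** [TW, Theorem 1.1]. If $k$-convex functions $u_m$ converge to $u$ locally uniformly in an open set, then $\mu_k[u_m]\to\mu_k[u]$ weakly in that set.

## 3. A Picone inequality

**Lemma 1.** *Let $u,v$ be negative $k$-convex functions in $\Omega$, with $u\in C(\overline\Omega)$ and $u=0$ on $\partial\Omega$. Then*
$$\int_\Omega\frac{|u|^{k+1}}{|v|^k}\,d\mu_k[v]\le\int_\Omega|u|\,d\mu_k[u]. \tag{4}$$
*If the two sides are equal and finite, then $u/v$ is locally constant in any open set where $v$ is $C^2$ and $D^2v\in\Gamma$.*

*Proof.* We first do a smooth computation. Let $u,v$ be smooth and admissible in an open set $G$, with $v<0$ and with $\{u\le0\}$ compact in $G$. Put $t=u/v$ and
$$m_j=M(\underbrace{D^2u,\dots,D^2u}_{k-j},\underbrace{D^2v,\dots,D^2v}_{j}),\qquad 0\le j\le k.$$
For $1\le j\le k$, define the symmetric matrix $T_j$ by
$$\operatorname{tr}(T_jB)=M(\underbrace{D^2u,\dots,D^2u}_{k-j},\underbrace{D^2v,\dots,D^2v}_{j-1},B).$$
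Taking $B=\xi\otimes\xi$ shows that $T_j\ge0$. Moreover $T_j$ is divergence free, because it is a constant multiple of the coefficient of $\tau^{j-1}$ in $S_k'(D^2u+\tau D^2v)$. Since $v^2Dt=vDu-uDv$,
$$\operatorname{div}(v^2T_jDt)=v\,m_{j-1}-u\,m_j .$$
Multiply by the compactly supported Lipschitz function $-(t_+)^j$ and integrate by parts:
$$\int_{\{u<0\}}|u|\,(t^{j-1}m_{j-1}-t^jm_j)=j\int_{\{u<0\}}t^{j-1}v^2\,T_jDt\cdot Dt\ \ge0 .$$
Now sum over $j$. The left side telescopes. On the right we keep only $j=k$, for which $kT_k=S_k'(D^2v)$. This gives
$$\int_{\{u<0\}}\Big(|u|S_k(D^2u)-\frac{|u|^{k+1}}{|v|^k}S_k(D^2v)\Big)\ \ge\int_{\{u<0\}}t^{k-1}v^2\,S_k'(D^2v)Dt\cdot Dt\ \ge0. \tag{5}$$

Now let $u,v$ be as in the lemma, with mollifications $u_\varepsilon,v_\varepsilon$. Given $\eta>0$, choose an open set $G$ with $\{u\le-\eta/2\}\subset G\Subset\Omega$. For small $\varepsilon$, (5) applies in $G$ to the pair $u_\varepsilon+\eta$, $v_\varepsilon$. By (T4), as $\varepsilon\to0$ its left side tends to
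$$d_\eta=\int_\Omega(|u|-\eta)_+\,d\mu_k[u]-\int_\Omega\frac{(|u|-\eta)_+^{k+1}}{|v|^k}\,d\mu_k[v].$$
So $d_\eta\ge0$, and (4) follows by monotone convergence as $\eta\downarrow0$.

In the equality case, $d_\eta\to0$. Take a closed ball in an open set where $v$ is $C^2$ and $D^2v\in\Gamma$. On this ball the integrand on the right of (5) is at least $c|Dt|^2$, where $t=(u_\varepsilon+\eta)/v_\varepsilon$ and $c>0$ is independent of small $\varepsilon$ and $\eta$. Let $\varepsilon\to0$ and then $\eta\to0$. On the ball, $Dt\to0$ in $L^2$ and $t\to u/v$ uniformly. So $u/v$ is constant there. ∎

## 4. A priori estimates

For $0<\delta\le1$ put
$$r=(|x|^2+\delta^2)^{1/2},\qquad w=r^{2s}.$$
In this section, $a$ and $\lambda$ are positive numbers, and $u\in C^\infty(\Omega)\cap C^3(\overline\Omega)$ is an admissible solution of
$$F(D^2u)=\psi:=w\,(a-\lambda u),\qquad u|_{\partial\Omega}=0,\qquad\min u=-1. \tag{6}$$
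Let $L=F^{ij}(D^2u)\partial_{ij}$. By (2), $Lu=\psi$, and $Lv\ge F(D^2v)$ for every admissible $v$. The positive constants $c,C$ never depend on $\delta,a,\lambda$ or $u$.

We need one radial barrier. Let $-2s_0<q<0$. Then
$$D^2r^{q+2}=(q+2)r^q\Big(I+q\frac{x\otimes x}{r^2}\Big),\qquad S_j\Big(I+q\frac{x\otimes x}{r^2}\Big)=\binom{n-1}{j-1}\Big(\frac nj+q\frac{|x|^2}{r^2}\Big).$$
Since $q>-2$ and $q>-n/k$, a fixed positive multiple $b_q$ of $r^{q+2}$ is admissible and satisfies
$$Lb_q\ge F(D^2b_q)\ge r^q,\qquad 0\le b_q\le C. \tag{7}$$

**Lemma 2.** *Let $p>-2s_0$ and $K>0$, and let $U\subset\Omega$ be open. If $z\in C^2(U)\cap C(\overline U)$ satisfies*
$$Lz\ge-Kr^p(1+|z|)-g\quad\text{in }U,$$
*then, with $C=C(n,k,p,K,\Omega)$,*
$$\sup_Uz\le C\Big(1+\sup_{\partial U}|z|+\|z\|_{L^1(U)}+\|g\|_{L^n(U)}\Big).$$

*Proof.* Replacing $U$ by $\{z>0\}$, we may assume $z>0$. Let $m=\sup z$, and fix $q$ with $-2s_0<q<\min(p,0)$. For every $\varepsilon>0$ we have $Kr^p\le\varepsilon r^q+C_\varepsilon$ in $\Omega$. By (7),
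$$L\big(z+\varepsilon(1+m)b_q\big)\ge-C_\varepsilon(1+z)-g .$$
By (3), (T3) and the inequality $\|z\|_{L^n}\le m^{1-1/n}\|z\|_{L^1}^{1/n}$,
$$m\le\sup_{\partial U}|z|+C\varepsilon(1+m)+C'_\varepsilon\big(1+m^{1-1/n}\|z\|_{L^1}^{1/n}\big)+C\|g\|_{L^n}.$$
Choose $\varepsilon$ with $C\varepsilon\le1/2$ and apply Young's inequality. ∎

**Proposition 3.** *Let $0<\alpha<\min\{1,2(s+s_0)\}$. Every solution of (6) satisfies*
$$c\le a+\lambda\le C, \tag{8}$$
$$\|u\|_{C^\alpha(\overline\Omega)}+\sup_\Omega\big(|x||Du|+|x|^2|D^2u|\big)\le C, \tag{9}$$
$$\|u\|_{C^2(\overline\Omega)}\le C_\delta. \tag{10}$$
*The constants depend only on $n,k,s,\alpha,\Omega$, except that $C_\delta$ may also depend on $\delta$ when $s<0$.*

*Proof.* **Step 1: first bounds.** Fix a ball $B\Subset\Omega\setminus\{0\}$. Let $e>0$ be its first Dirichlet eigenfunction for the Laplacian, with eigenvalue $\Lambda$. On $B$ we have $\Delta u\ge\psi\ge c(a+\lambda)|u|$. Since $u\le0$, Green's formula gives
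$$c(a+\lambda)\int_Be|u|\le\int_Be\,\Delta u\le\Lambda\int_Be|u|.$$
Thus $a+\lambda\le C$.

Next fix $q\in(-2s_0,\min(2s,0))$. Then $Lu\le C(a+\lambda)Lb_q$. The maximum principle for $C(a+\lambda)b_q-u$ gives $1\le C(a+\lambda)\max b_q$. This proves (8).

Fix a closed ball $B_0\subset\Omega$ centred at $0$, and let $\Omega'=\Omega\setminus B_0$. For large $C$ we have $C\rho\le-1\le u$ on $B_0$, and $L(C\rho-u)\ge C-\psi\ge0$ in $\Omega'$. Hence $C\rho\le u\le0$ in $\Omega$. With $\nu$ the outer normal, it follows that
$$|u|\le C\operatorname{dist}(\cdot,\partial\Omega),\qquad|Du|=u_\nu\le C\ \text{ on }\partial\Omega, \tag{11}$$
$$\int_\Omega|Du|^2=\int_\Omega|u|\Delta u\le\int_\Omega\Delta u=\int_{\partial\Omega}u_\nu\le C. \tag{12}$$
Since $\Delta u\ge0$, both $Du$ and $\Delta u$ are bounded in $L^1(\Omega)$.

**Step 2: the Hölder bound.** For $0<|h|\le\operatorname{diam}\Omega$, put
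$$z(x)=\frac{u(x+h)-u(x)}{|h|^\alpha}\qquad\text{on }U=\Omega\cap(\Omega-h).$$
By (11), $|z|\le C$ on $\partial U$. Extending $u$ by zero, we get $\|z\|_{L^1(U)}\le|h|^{1-\alpha}\|Du\|_{L^1}\le C$. Also
$$w(x+h)-w(x)\ge-Cw(x)\min\{1,|h|/r(x)\}\ge-C|h|^\alpha r(x)^{2s-\alpha}.$$
The first inequality follows from the mean value theorem if $|h|\le r(x)/2$, and from $w(x+h)\ge0$ otherwise. Therefore
$$Lz\ge\frac{\psi(x+h)-\psi(x)}{|h|^\alpha}=\frac{w(x+h)-w(x)}{|h|^\alpha}\big(a-\lambda u(x+h)\big)-\lambda wz\ge-Cr^{2s-\alpha}(1+|z|).$$
As $2s-\alpha>-2s_0$, Lemma 2 gives $z\le C$. Since $h$ is arbitrary, $\|u\|_{C^\alpha(\overline\Omega)}\le C$.

It follows that $u\le-1/2$ on a ball of fixed radius around a minimum point. That ball contains a member $B'$ of a fixed finite family of closed balls in $\Omega$. In $\Omega\setminus B'$, the subharmonic function $u$ lies below the harmonic function equal to $-1/2$ on $\partial B'$ and to $0$ on $\partial\Omega$. Hopf's lemma for these finitely many harmonic functions gives
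$$u_\nu\ge c\quad\text{on }\partial\Omega. \tag{13}$$

**Step 3: symmetries and the gradient bound.** Let $X$ be either a vector field generating rigid motions or the dilation field $E=x\cdot D$. Put $c_X=0$ in the first case and $c_E=2$. The flow $\Theta_\tau$ of $X$ satisfies, locally in $\Omega$,
$$F\big(D^2(u\circ\Theta_\tau)\big)=e^{c_X\tau}\,\psi\circ\Theta_\tau .$$
Differentiate once and twice at $\tau=0$. Since $F$ is concave,
$$L(Xu)=(X+c_X)\psi,\qquad L(X^2u)\ge(X+c_X)^2\psi. \tag{14}$$

Let $\mathcal X$ consist of $E$ and the rotation fields $x_i\partial_j-x_j\partial_i$ with $i<j$. Then
$$\sum_{X\in\mathcal X}(Xu)^2=|x|^2|Du|^2,\qquad Z:=\sum_{X\in\mathcal X}X^2u=|x|^2\Delta u-(n-2)\,x\cdot Du. \tag{15}$$
These fields do not worsen the singularity of the weight. Indeed, rotations annihilate $w$. With $\theta=|x|^2/r^2\in[0,1]$, we have $Ew=2s\theta w$ and $E\theta=2\theta(1-\theta)$. Hence
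$$|Xw|+|X^2w|\le Cw\qquad\text{for }X\in\mathcal X. \tag{16}$$
By (14) and (16), $|L(Xu)|\le Cw(1+|Xu|)$ for $X\in\mathcal X$. Apply Lemma 2 to $\pm Xu$ with $p=2s$, using (11) and (12). By (15), we obtain
$$|x||Du|\le C. \tag{17}$$

**Step 4: second derivatives on the boundary.** Fix $x_0\in\partial\Omega$. Take orthonormal coordinates $y$ centred at $x_0$ in which $\Omega$ is locally given by
$$y_n>f(y')=\tfrac12\sum_{i<n}\kappa_iy_i^2+O(|y'|^3).$$
Differentiating $u(y',f(y'))=0$ gives, for $i,j<n$,
$$u_i=-f_iu_n\ \text{ on }\partial\Omega\text{ near }x_0,\qquad u_{ij}(x_0)=u_\nu\kappa_i\delta_{ij}. \tag{18}$$

For $i<n$, the field $Y=\partial_i+\kappa_i(y_i\partial_n-y_n\partial_i)$ generates rigid motions. By (14) and (17), $|Yu|+|L(Yu)|\le C$ in $\Omega'$. On $\partial\Omega$ near $x_0$,
$$Yu=(\kappa_iy_i-f_i)u_n-\kappa_iy_nu_i=O(|y|^2).$$
So $|Yu|\le C|y|^2$ on all of $\partial\Omega'$.

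For a large fixed $K$, the function $H=K\rho-|y|^2$ is admissible with $F(D^2H)\ge1$. Thus $LH\ge1$, $H\le-|y|^2$ and $H(x_0)=0$. The maximum principle gives $CH\pm Yu\le0$ in $\Omega'$, with equality at $x_0$. Hence
$$|u_{in}(x_0)|=|\partial_nYu(x_0)|\le C.$$

Finally, $S_k$ is affine in the entry $u_{nn}$. By (18), at $x_0$,
$$\psi^k=u_{nn}\,u_\nu^{k-1}\sigma_{k-1}(\kappa)+Q,$$
where $Q$ is a polynomial in the entries already bounded. By (13), the coefficient of $u_{nn}$ is at least $c$. So $|D^2u|\le C$ on $\partial\Omega$.

**Step 5: second derivatives inside, for $k\ge2$.** In this case
$$|D^2u|^2=(\Delta u)^2-2S_2(D^2u)\le(\Delta u)^2,$$
so it suffices to bound $\Delta u$ from above. Sum the inequality in (14) over $\mathcal X$, and use (16) and (17):
$$LZ\ge-\lambda wZ-Cw .$$
By (11), (12) and Step 4, $Z$ is bounded on $\partial\Omega$ and in $L^1(\Omega)$. Lemma 2 gives $Z\le C$. By (15) and (17), $|x|^2\Delta u\le C$. This completes the proof of (9).

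For (10), use the translations $X=\partial_i$ in (14):
$$Lu_i=-\lambda wu_i+(a-\lambda u)w_i,$$
$$L\Delta u\ge-\lambda w\Delta u-2\lambda\,Dw\cdot Du+(a-\lambda u)\Delta w .$$
Apply Lemma 2 first to $\pm u_i$ and then to $\Delta u$. This bounds $\|u\|_{C^2}$ in terms of the $L^n$ norms of $Dw$ and of the negative part of $\Delta w$. These norms are finite for each $\delta$, and they vanish if $s=0$. If $s>0$ they are bounded uniformly in $\delta$, because
$$|Dw|\le C(1+|x|^{2s-1})\in L^n(\Omega),\qquad\Delta w=2s\,r^{2s-2}\big(n+(2s-2)\theta\big)\ge0 .$$

**Step 6: the case $k=1$.** Now $\Delta u=\psi$. By (17),
$$|\psi|+|x||D\psi|\le Cw\le C|x|^{-2}.$$
The Schauder estimates give (9); we use them at scale $|x|$ near the origin, and up to the boundary elsewhere. By Step 2, $\psi$ is bounded in a Hölder space on $\overline\Omega$ for each $\delta$, and uniformly in $\delta$ if $s\ge0$. The global Schauder estimate gives (10). ∎

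## 5. Proof of the theorem

**Approximate solutions.** We claim that for each $\delta\in(0,1]$, problem (6) has a solution with $a\le\delta$. For $N>0$, let
$$P=\{v\in C^2(\overline\Omega):v\le0,\ \|v\|_{C^2}\le N\}.$$
For $v\in P$, let $\mathcal Gv$ be the admissible solution of
$$F(D^2\mathcal Gv)=w(1-v),\qquad \mathcal Gv|_{\partial\Omega}=0.$$
By the estimate and the uniqueness in (T2), the map $\mathcal G:P\to C^2(\overline\Omega)$ has precompact image and is continuous. Since $\Delta \mathcal Gv\ge\min w>0$, we have $\mathcal Gv\le0$, and $\|\mathcal Gv\|_{C^2}$ is bounded away from zero.

By Schauder's theorem, the map $v\mapsto N\mathcal Gv/\|\mathcal Gv\|_{C^2}$ has a fixed point $v\in P$. It is admissible, lies in $C^3(\overline\Omega)$, vanishes on $\partial\Omega$, and satisfies
$$F(D^2v)=\lambda w(1-v),\qquad\|v\|_{C^2}=N,$$
for some $\lambda>0$. By interior Schauder theory, $v\in C^\infty(\Omega)$. So $u=v/\|v\|_\infty$ solves (6), and by (8) and (10),
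$$a=\frac{\lambda}{\|v\|_\infty}=\frac{\lambda\|u\|_{C^2}}{N}\le\frac{CC_\delta}{N}.$$
Taking $N$ large proves the claim. Call the resulting solution $(u_\delta,a_\delta,\lambda_\delta)$.

**Existence and (a).** By (8) and (9), along a sequence $\delta\to0$ we have $\lambda_\delta\to\lambda_1>0$ and $u_\delta\to\varphi$ uniformly on $\overline\Omega$. The limit is $k$-convex, vanishes on $\partial\Omega$ and has minimum $-1$. Hence $\varphi<0$ in $\Omega$.

We have $w^k\le C(1+|x|^{2sk})$, which is integrable because $2sk>-n$. By dominated convergence,
$$S_k(D^2u_\delta)\to\big(\lambda_1|x|^{2s}|\varphi|\big)^k\quad\text{in }L^1(\Omega). \tag{19}$$
By (T4), $(\lambda_1,\varphi)$ is an eigenpair. The bounds (9) pass to the limit, and (10) gives $\varphi\in C^{1,1}(\overline\Omega)$ when $s\ge0$.

On any compact subset of $\Omega\setminus\{0\}$, for small $\delta$, the Hessians $D^2u_\delta$ are bounded and $F(D^2u_\delta)$ is bounded away from zero. So these Hessians stay in a compact convex subset of $\Gamma$, on which $F$ is smooth, concave and uniformly elliptic. The Evans–Krylov and Schauder estimates bound all derivatives of $u_\delta$ locally in $\Omega\setminus\{0\}$. Thus $\varphi$ is smooth in $\Omega\setminus\{0\}$, and $D^2\varphi\in\Gamma$ there.

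**Proof of (b).** Write $J(u)=\int_\Omega|x|^{2sk}|u|^{k+1}dx$, and let $(\lambda,u)$ be an eigenpair. Lemma 1, applied to the pairs $(u,\varphi)$ and $(\varphi,u)$, gives
$$\lambda_1^kJ(u)\le\lambda^kJ(u),\qquad\lambda^kJ(\varphi)\le\lambda_1^kJ(\varphi).$$
Both $J(u)$ and $J(\varphi)$ are positive and finite. So $\lambda=\lambda_1$, and equality holds in (4) for the pair $(u,\varphi)$. Therefore $u/\varphi$ is constant on the connected set $\Omega\setminus\{0\}$, and by continuity on $\Omega$.

**Proof of (c).** A nonzero $u\in\Phi_0^k(\Omega)$ is negative in $\Omega$. Lemma 1 with $v=\varphi$ gives
$$\lambda_1^kJ(u)\le\int_\Omega(-u)S_k(D^2u)\,dx .$$
Conversely, $u_\delta\in\Phi_0^k(\Omega)$ and $J(u_\delta)\to J(\varphi)$. By (19),
$$\int_\Omega(-u_\delta)S_k(D^2u_\delta)\,dx\to\lambda_1^kJ(\varphi).$$
So the functions $u_\delta/J(u_\delta)^{1/(k+1)}$ show that the infimum equals $\lambda_1^k$. ∎

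## 6. Other notions of solution

The following remarks are not needed above. They show that the theorem also covers the other readings of the equation used in [HH].

**The function $\varphi$ is a viscosity solution.** For $s\ge0$, this is the stability of viscosity solutions under uniform limits. For $s<0$, only the origin needs checking. There the right-hand side is $+\infty$, so the supersolution condition is empty. The subsolution condition says that no $C^2$ function $\chi$ touches $\varphi$ from above at $0$.

Suppose one does; we may assume the contact is strict. Then $u_\delta-\chi$ has local maxima at points $x_\delta\to0$. This gives $\Delta\chi(x_\delta)\ge F(D^2u_\delta(x_\delta))\to\infty$, which is impossible.

**Pointwise solutions.** Let $u\in C(\overline\Omega)\cap C^2(\Omega\setminus\{0\})$ vanish on $\partial\Omega$. Suppose it is admissible and solves the equation in $\Omega\setminus\{0\}$. If $u\in C^{1,1}(\overline\Omega)$, then mollification and dominated convergence give (1).

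If $k\le n/2$, then (1) holds with no further assumption. First, a point is removable for bounded subharmonic functions. So for each constant $A\in\Gamma$, the inequality $F^{ij}(A)u_{ij}\ge0$ holds in distributions on all of $\Omega$. These linear inequalities characterize $\overline\Gamma$. Hence the mollifications of $u$ are admissible, and $u$ is $k$-convex.

Second, the functions $u(\varepsilon x)-u(0)$ tend to $0$ locally uniformly as $\varepsilon\to0$. By (T4), their masses at the origin, $\varepsilon^{2k-n}\mu_k[u](\{0\})$, tend to $0$. Since $2k\le n$, we get $\mu_k[u](\{0\})=0$, which proves (1).

In both cases, the uniqueness statement (b) applies.
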